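\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsthm,geometry,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ttr}{\mathcal{T}^N_{\rm tr}}
\newcommand{\Tfr}{\mathcal{T}^N_{\rm fr}}

\begin{document}
\title[Freezing times and recurrent classes of the FEP in higher dimensions]{Freezing times and recurrent classes of the Facilitated Exclusion Process in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Facilitated Exclusion Process (FEP) on the $d$-dimensional torus of side $N$, for $d\ge2$. We first prove that, from a Bernoulli product measure of small density $\rho$, the freezing time has exact order $\log^3N$ in every dimension, with a prefactor equivalent to $\frac{4d^3}{27\pi^2}\log^{-2}(1/\rho)$ as $\rho\to0$. This time was previously known to lie between $\log N$ and $\log^{3d+1}N$. We then classify the recurrent classes of the planar model above density $1/2$. Apart from a single fluid class, each of them confines all motion to a grid of order $N$ rows and columns. Between densities $1/2$ and $3/4$, the fluid class is recurrent when $N$ is odd and transient when $N$ is even. On an odd torus, a grid can only form around a square that has been empty since time zero. Finally, for even $N$ and every $d\geq2$, we prove a polynomial lower bound on the transience time in the whole density interval $(1/2,1-2^{-d})$.
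\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

A particle of the Facilitated Exclusion Process (FEP) jumps to an empty neighbouring site only when another particle stands directly behind it. The transitions are thus $110\to101$ along the coordinate directions. The model is one of the conservative lattice gases with an absorbing phase transition that go back to \cite{RPV}. Some of its transitions cannot be undone, so on a finite torus the process goes through a transient period before settling in a recurrent class. One wants to know how long this period lasts and which class is reached.

On the ring these questions are well understood. Above density $1/2$ there is one active class, which is reached from a product measure in polylogarithmic time \cite{BESS20}. Below $1/2$ the process freezes \cite{BES21}, and Blondel, Erignoux, Kim and Lee \cite{BEKL26} proved that the freezing time has order $\log^3N$. The worst initial condition is treated in \cite{EM24}. These works map the FEP to an attractive process by using the order of the particles, and no such order exists in higher dimensions.

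The rigorous study of dimensions $d\ge2$ was opened by Kim, Lee and Seo \cite{KLS26}, whose paper is the closest to ours. They showed that there is a unique recurrent class above density $1-2^{-d}$, and that there are several below it. From a Bernoulli measure of small density, they proved that the process freezes at a time between $c\log N$ and $c'\log^{3d+1}N$. For $\rho\in(1/2,3/4)$ and even $N$, they proved that the transience time exceeds $cN/\log N$. They conjectured that it is at least $e^{cN^d}$ throughout $(1/2,1-2^{-d})$, because they expect the process to build order $N$ occupied hyperplanes before it becomes recurrent. They left open the optimal time scales and the recurrent classes selected outside the low-density regime. The variant in which any occupied neighbour facilitates a jump \cite{ERSS24} is a different model, and we do not consider it.

Our first result, Theorem \ref{thm:main}, gives the optimal time scale at low density. The freezing time has order $\log^3N$ in every dimension, and we identify the prefactor as $\rho\to0$. The time is attained by a rare one-dimensional structure: an isolated segment along which a single pair of adjacent particles performs a random walk. The main point is that no $d$-dimensional arrangement with the same number of particles lives longer, to leading exponential order.

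Our second result, Theorem \ref{thm:main2}, concerns the plane above density $1/2$. Every recurrent class is either one distinguished \emph{fluid} class or a \emph{grid} class, in which everything outside a union of order $N$ rows and columns is frozen. For even $N$ and $\rho\in(1/2,3/4)$ the process must end on a grid, in line with the picture proposed in \cite{KLS26}. For odd $N$ the situation is different. The fluid class is then recurrent at all these densities, and no grid can be reached once the initially empty $2\times2$ squares have been visited. We complement this with Theorem \ref{thm:main3}, which extends the lower bound of \cite{KLS26} to the whole interval $(1/2,1-2^{-d})$.

We neither prove nor disprove the exponential lower bound conjectured in \cite{KLS26}. Theorem \ref{thm:main} covers small densities only, and the existence of a single dynamical critical density remains open.

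For the upper bound in Theorem \ref{thm:main} we keep the general scheme of \cite{KLS26}: split the system into non-interacting pieces, control their size by counting connected sets, and apply a convex function of the positions. Two changes make it sharp. Our pieces are the clusters formed along the actual trajectory, and a cluster of $n$ particles has width at most $2n-1$ (Lemma \ref{lem:count}). We also replace the second moment by a product of cosines, which gives the optimal decay rate for every shape of cluster (Lemma \ref{lem:box}). The lower bound follows the idea of \cite{BEKL26} of using many independent rare segments. Theorem \ref{thm:main2} rests on a procedure that fills a line completely while protecting a few others (Lemmas \ref{lem:fill1} and \ref{lem:fill2}).

Section \ref{sec2} introduces the model and states the results. Sections \ref{sec3} and \ref{sec4} prove Theorem \ref{thm:main}, and Sections \ref{sec5} and \ref{sec6} prove Theorems \ref{thm:main2} and \ref{thm:main3}. A concentration estimate is deferred to Appendix \ref{secA}.

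\section{Model and results}\label{sec2}

\subsection{The model}\label{sec2.1}

Let $d\ge2$, $N\geq 3$, $\T_N^d=(\Z/N\Z)^d$ and $\Sigma_N=\{0,1\}^{\T_N^d}$. We identify a configuration $\eta$ with its set of occupied sites, write $|\eta|$ for its number of particles, and set $\Sigma_{N,K}=\{\eta:|\eta|=K\}$. Empty sites are also called \emph{holes}. With $\mathcal V=\{\pm e_1,\dots,\pm e_d\}$, the FEP $(\eta_t)_{t\ge0}$ has generator
\begin{equation}\label{eq:gen}
\mathcal L_Nf(\eta)=\sum_{x\in\T_N^d}\sum_{v\in\mathcal V}\eta(x-v)\,\eta(x)\,(1-\eta(x+v))\left(f(\eta^{x,x+v})-f(\eta)\right),
\end{equation}
where $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged. A transition with positive rate is a \emph{move}, and we say that the particle at $x$ is \emph{pushed} by the one at $x-v$. A \emph{path} is a finite, possibly empty, sequence of moves. We write $\Prob^N_\mu$ for the law of the process with initial distribution $\mu$, and $\nu_\rho$ for the Bernoulli product measure of density $\rho$.

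We use the graphical construction. Each pair $(x,v)$ carries an independent Poisson clock of rate one, and when it rings the jump $x\to x+v$ is performed if it is allowed. For $I\subset\T_N^d$, we denote by $(\eta^I_t)_{t\geq0}$ the process started from $I$ and driven by these same clocks.

\subsection{Frozen, fluid and transient configurations}\label{sec2.2}

A configuration is \emph{frozen} if it allows no move. The \emph{freezing time} $\Tfr$ is the hitting time of the frozen configurations. The \emph{transience time} $\Ttr$ is the hitting time of the union of all recurrent classes. A frozen configuration is a recurrent class by itself, so $\Ttr=\Tfr$ whenever $\Tfr<\infty$.

A \emph{cube} is a set $x+\{0,1\}^d$, called a \emph{square} when $d=2$. A \emph{line} is a set $\{x+ke_i:k\in\Z\}$. It is \emph{rich} if it holds more than $N/2$ particles, and \emph{full} if it holds $N$. When $d=2$, lines parallel to $e_1$ are \emph{rows} and lines parallel to $e_2$ are \emph{columns}.

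A configuration is \emph{fluid} if every line parallel to $e_1$ is rich and has no two adjacent holes. In other words, each of these lines lies in the ergodic component of the one-dimensional FEP. By Lemma \ref{lem:fluid} below, the fluid configurations of $\Sigma_{N,K}$ belong to a single communicating class. We call it the \emph{fluid class} and denote it by $\mathcal F_{N,K}$.

\subsection{The freezing time at low density}\label{sec2.3}

Set
\[
A_d:=e^2\,15^d,\qquad\kappa_d:=\frac{4d^3}{27\pi^2}.
\]

\begin{thm}\label{thm:main}
Let $d\ge2$. For each $\rho\in(0,1/A_d)$ there are constants $C_{\rm LB}(\rho),C_{\rm UB}(\rho)\in(0,\infty)$ such that
\[
\lim_{N\to\infty}\Prob^N_{\nu_\rho}\left[C_{\rm LB}\log^3N<\Ttr=\Tfr<C_{\rm UB}\log^3N\right]=1.
\]
They can be chosen so that
\[
\lim_{\rho\downarrow0}C_{\rm LB}(\rho)\log^2\frac1\rho=\lim_{\rho\downarrow0}C_{\rm UB}(\rho)\log^2\frac1\rho=\kappa_d.
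\]
\end{thm}

\begin{rem}[Origin of the constant]
A segment of $n$ prescribed particles has probability $\rho^n$, and it can stay active up to time $t$ with probability about $e^{-\pi^2t/n^2}$. The best choice of $n$ gives $\exp\{-3(\pi^2t\log^2(1/\rho)/4)^{1/3}\}$, which equals $N^{-d}$ at $t=\kappa_d\log^3N/\log^2(1/\rho)$. This is the trade-off familiar from trapping problems \cite{DV79}, with its one-dimensional exponent whatever the value of $d$.
\end{rem}

\subsection{Recurrent classes above density one half}\label{sec2.4}

\begin{defn}\label{def:grid}
Let $d=2$. A \emph{grid} is a union $W$ of at least one row and at least one column, no two of them parallel and adjacent. A configuration is \emph{locked} on $W$ if no particle outside $W$ has an occupied neighbour or a neighbour in $W$. A \emph{grid class} is a recurrent class whose configurations are all locked on one grid.
\end{defn}

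From a configuration locked on $W$, the sites outside $W$ never change (Lemma \ref{lem:locked}).

\begin{thm}\label{thm:main2}
Let $d=2$ and $N^2/2+5N<K<N^2$.
\begin{enumerate}
\item Every recurrent class of $\Sigma_{N,K}$ is either $\mathcal F_{N,K}$ or a grid class. The grid of a grid class has at least $2K/N-N$ rows and at least $2K/N-N$ columns.
\item The class $\mathcal F_{N,K}$ is recurrent if and only if $N$ is odd or $K>3N^2/4$.
\item If $N$ is odd, every grid class has a square that is empty in all its configurations. The process started from any configuration without an empty square ends in $\mathcal F_{N,K}$ almost surely.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:bernoulli}
Let $d=2$, $\rho\in(1/2,3/4)$ and $\delta>0$. The following hold under $\Prob^N_{\nu_\rho}$ with probability tending to one.
\begin{enumerate}
\item Along even $N$, the process ends in a grid class with at least $(2\rho-1-\delta)N$ rows and at least as many columns.
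\item Along odd $N$, either the process ends in the fluid class, or some square is empty at all times $t\ge0$.
\end{enumerate}
\end{cor}

\begin{rem}[Parity and the exponential conjecture]
The conjecture of \cite{KLS26} is stated without restriction on the parity of $N$, and it is motivated by the time needed to build a grid. On an odd torus in the plane, the process need not build one in order to become recurrent. For example, $\Ttr=0$ from every fluid configuration, whereas for even $N$ and $K\le3N^2/4$ all fluid configurations are transient. We expect the initial empty squares to disappear long before a grid could form, in which case the conjecture should fail along odd $N$ when $d=2$. We have no proof of this.
\end{rem}

For even $N$, slow transience persists up to the threshold $1-2^{-d}$ in every dimension. The case $\rho<3/4$ is due to \cite{KLS26}.

\begin{thm}\label{thm:main3}
Let $d\ge2$ and $\rho\in(1/2,1-2^{-d})$. There is $c=c(\rho,d)>0$ such that
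\[
\lim_{N\to\infty,\ N\text{ even}}\Prob^N_{\nu_\rho}\left[\Ttr>\frac{cN}{\log N}\right]=1.
\]
\end{thm}

\section{Empty cubes and interaction clusters}\label{sec3}

On the ring, two adjacent holes are never created \cite{BESS20}. The following version of this fact is used throughout the paper.

\begin{lem}\label{lem:cube}
A cube that contains a particle before a move contains one after it.
\end{lem}

\begin{proof}
The move $x\to x+v$ empties only the site $x$, and afterwards both $x-v$ and $x+v$ are occupied. Every cube containing $x$ contains one of these two sites.
\end{proof}

\subsection{Counting clusters}\label{sec3.1}

We name each particle after its initial site. Along a path, two particles are \emph{linked} if they are nearest neighbours in one of its configurations. The path is \emph{coherent} if the graph of links is connected. Its \emph{trace} is the set of sites occupied in at least one of its configurations.

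Let $\mathcal A_n(z)$ be the family of sets $I$ with $|I|=n$ from which there starts a coherent path whose trace contains $z$. Let $\mathcal A_n=\bigcup_z\mathcal A_n(z)$. A \emph{box of side $D$} is a translate of $\{1,\dots,D\}^d$.

\begin{lem}\label{lem:count}
Let $n\ge1$.
\begin{enumerate}
\item If $2n<N$, the trace of a coherent path with $n$ particles lies in a box of side $2n-1$.
\item For every site $z$, we have $|\mathcal A_n(z)|\le A_d^n$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a coherent path with $n$ particles, initial configuration $I$, final configuration $F$ and trace $V$. The set $V$ is connected, because each particle visits a connected set and linked particles visit adjacent sites. By Lemma \ref{lem:cube},
\begin{equation}\label{eq:cover}
\text{every cube that meets $V$ also meets $F$.}
\end{equation}

(1) Let $P\subset\Z/N\Z$ be the projection of $V$ on a coordinate axis. Each edge $\{k,k+1\}$ that meets $P$ is the projection of a cube that meets $V$. By \eqref{eq:cover}, it contains the projection of a point of $F$. Hence at most $2n<N$ edges meet the connected set $P$. So $P$ is a proper interval and $|P|+1\le2n$.

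(2) By \eqref{eq:cover}, every site of $V$ is within $\ell^\infty$-distance $1$ of $F$. We claim that $F$ is connected in the graph $G$ that joins sites at $\ell^\infty$-distance at most $2$. Join two points of $F$ by a nearest-neighbour walk $x_0,\dots,x_k$ in $V$. For each $1\le j\le k$, choose a cube containing $x_{j-1}$ and $x_j$, and a point $y_j\in F$ in this cube. Consecutive terms of $x_0,y_1,\dots,y_k,x_k$ are at distance at most $2$, which proves the claim.

A graph of maximal degree $\Delta$ has at most $(e\Delta)^{n-1}$ connected sets of $n$ vertices containing a given vertex \cite[Problem 45]{Bol06}. If $z\in V$, then $F$ contains one of the at most $3^d$ sites within distance $1$ of $z$. This leaves at most $3^d(e5^d)^{n-1}$ possibilities for $F$. Given $F$, the set $I\subset V$ is chosen among at most $3^dn$ sites, so there are at most $\binom{3^dn}{n}\le(e3^d)^n$ possibilities for $I$. The product of the two bounds is at most $A_d^n$.
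\end{proof}

\begin{lem}\label{lem:auto}
Let $I\subset\eta_0$. Up to and including the first time at which a particle of $I$ is adjacent to a particle of $\eta_0\setminus I$, the particles of $I$ move as in $\eta^I$.
\end{lem}

\begin{proof}
Whether a ring of the clock $(x,v)$ moves a particle at $x$ is decided by the states of $x-v$ and $x+v$ just before the ring. If the particle belongs to $I$ and no contact has occurred yet, each of these two sites is empty or holds a particle of $I$. The claim follows by induction on the rings.
\end{proof}

The \emph{clusters} are the connected components of the graph of all links formed by $(\eta_t)_{t\ge0}$. By Lemma \ref{lem:auto}, a cluster $I$ moves as $\eta^I$ at all times, and $\eta_t$ is frozen if and only if $\eta^I_t$ is frozen for every cluster $I$. Since the torus is finite, some initial piece of the trajectory of $\eta^I$ already has all its links and its whole trace. Therefore
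\begin{equation}\label{eq:cluster}
\begin{gathered}
\text{a cluster $I$ of size $n$ belongs to $\mathcal A_n$,}\\
\text{and if $2n<N$, then $\eta^I$ stays forever in a box of side $2n-1$.}
\end{gathered}
\end{equation}

\subsection{Survival in a box}\label{sec3.2}

The next lemma bounds the lifetime of any configuration confined to a box. The cosine martingale of a single random walk is classical, and it is used in \cite[Appendix B]{BEKL26}. Here we need a function of all the particles.

\begin{lem}\label{lem:box}
Let $2n<N$, let $B$ be a box of side $2n-1$, and let $I\subset B$ have $n$ elements. For all $\varepsilon\in(0,1)$ and $t\ge0$,
\[
\Prob\left[\eta^I_s\subset B\text{ for all }s\le t,\ \eta^I_t\text{ is not frozen}\right]\le\varepsilon^{-2dn}\exp\left(-\frac{(1-\varepsilon)^2\pi^2t}{(n+3)^2}\right).
\]
\end{lem}

\begin{proof}
We may take $B=\{1,\dots,2n-1\}^d$. Set
\[
\beta=\frac{(1-\varepsilon)\pi}{2n+1},\qquad g(k)=\cos\left(\beta\left(k-n-\tfrac12\right)\right)\quad\text{for }0\le k\le2n+1.
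\]
The function $g$ is log-concave, and $\varepsilon\le\sin(\varepsilon\pi/2)\le g\le1$. For a configuration $\eta\subset\{0,\dots,2n\}^d$ with $n$ particles, define
\[
\Phi(\eta)=\prod_{x\in\eta}\prod_{i=1}^dg(x_i)\,g(x_i+1)\in[\varepsilon^{2dn},1].
\]

Let $\eta\subset B$. Call \emph{run} a maximal sequence of at least two consecutive particles on a line. Each run allows exactly two moves along its line, in which one of its end particles jumps outwards, and every move arises in this way. Suppose that a run occupies the coordinates $a,\dots,b$ of its line, with $1\le a<b\le2n-1$. Its two moves multiply $\Phi$ by $g(b+2)/g(b)$ and by $g(a-1)/g(a+1)$. By log-concavity, $g(k+2)/g(k)$ is nonincreasing in $k$. Since $b\ge a+1$,
\[
\frac{g(b+2)}{g(b)}+\frac{g(a-1)}{g(a+1)}-2\le\frac{g(a+3)+g(a-1)}{g(a+1)}-2=2\cos2\beta-2=-4\sin^2\beta.
\]
If $\eta$ is not frozen, it has at least one run. Hence $\mathcal L_N\Phi(\eta)\le-\lambda\Phi(\eta)$, with $\lambda=4\sin^2\beta$.

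Let $\sigma$ be the first time at which $\eta^I$ is frozen or is not contained in $B$. Then $e^{\lambda(t\wedge\sigma)}\Phi(\eta^I_{t\wedge\sigma})$ is a nonnegative supermartingale, and so $\Prob[\sigma>t]\le\varepsilon^{-2dn}e^{-\lambda t}$. Finally, $\sin\beta\ge\beta/(1+\beta)$ on $[0,\pi/2]$, which gives $\lambda\ge(1-\varepsilon)^2\pi^2/(n+3)^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec4}

Fix $\rho\in(0,1/A_d)$ and $\delta\in(0,1)$, and let $m_N=\lceil\log^2N\rceil$. Let $\mathcal G_N$ be the event that $\eta_0$ contains no element of $\mathcal A_n$ with $n>m_N$. By Lemma \ref{lem:count},
\begin{equation}\label{eq:good}
\nu_\rho(\mathcal G_N^c)\le N^d\sum_{n>m_N}(A_d\rho)^n\xrightarrow{N\to\infty}0.
\end{equation}

\subsection{Upper bound}\label{sec4.1}

Let $M$ be the size of the largest cluster. We start with an estimate that holds at every density.

\begin{prop}\label{prop:general}
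Let $\mu$ be any distribution on $\Sigma_N$, and set $p_n=\max_{|I|=n}\mu(\eta\supset I)$. For $m<N/2$, $\varepsilon\in(0,1)$ and $t\ge0$,
\[
\Prob^N_\mu\left[\Tfr>t,\ M\le m\right]\le N^d\sum_{n=1}^m(2n)^d\,p_n\left(\frac{A_d}{\varepsilon^{2d}}\right)^n\exp\left(-\frac{(1-\varepsilon)^2\pi^2t}{(n+3)^2}\right).
\]
\end{prop}

\begin{proof}
On this event, some cluster $I$ of size $n\le m$ is not frozen at time $t$. By \eqref{eq:cluster}, $I\in\mathcal A_n$, and $\eta^I$ stays in a box $B\supset I$ of side $2n-1$. There are at most $N^dA_d^n$ choices for $I$, and then at most $(2n)^d$ choices for $B$. For fixed $I$ and $B$, the event $\{I\subset\eta_0\}$ is independent of $\eta^I$, which is a function of the clocks. The claim follows from Lemma \ref{lem:box} and a union bound.
\end{proof}

\begin{rem}
Take $\varepsilon=1/2$ and bound $p_n$ by $1$. For every initial configuration and every $m<N/2$, we obtain $\Tfr\le C_d\,m^2(m+\log N)$ on $\{M\le m\}$, outside an event of vanishing probability. The upper bound of order $\log^3N$ therefore holds at any density at which the clusters have logarithmic size.
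\end{rem}

Choose $\varepsilon\in(0,1)$ such that
\[
\ell_-:=\log\frac{\varepsilon^{2d}}{A_d\rho}>0,
\]
and set
\begin{equation}\label{eq:CUB}
C:=\frac{(1+\delta)^3\kappa_d}{(1-\varepsilon)^2\ell_-^2},\qquad t:=C\log^3N.
\end{equation}
By the inequality of arithmetic and geometric means, for every $n\geq1$,
\[
(n+3)\ell_-+\frac{(1-\varepsilon)^2\pi^2t}{(n+3)^2}\ge3\left(\frac{(1-\varepsilon)^2\pi^2\ell_-^2t}{4}\right)^{1/3}=(1+\delta)\,d\log N.
\]
On $\mathcal G_N$ we have $M\le m_N$, by \eqref{eq:cluster}. Proposition \ref{prop:general} with $p_n=\rho^n$ now gives, for large $N$,
\[
\Prob^N_{\nu_\rho}\left[\Tfr>t\right]\le\nu_\rho(\mathcal G_N^c)+m_N(2m_N)^de^{3\ell_-}N^{-\delta d}\xrightarrow{N\to\infty}0.
\]
So the upper bound holds with $C_{\rm UB}=(1+\delta)C$. In particular, $\Ttr=\Tfr$ with probability tending to one.

\subsection{Lower bound}\label{sec4.2}

Set
\begin{equation}\label{eq:CLB}
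\ell_+:=\log\frac1\rho+4(2d+1)\frac{A_d\rho}{1-A_d\rho},\qquad C_{\rm LB}:=\frac{(1-\delta)^3\kappa_d}{\ell_+^2},\qquad t:=C_{\rm LB}\log^3N.
\end{equation}
Let $n$ be the smallest even integer that is at least $\frac23(1-\delta)d\log N/\ell_+$. A direct computation gives
\begin{equation}\label{eq:cost}
n\ell_++\frac{\pi^2t}{n^2}\le(1-\delta)\,d\log N+2\ell_+.
\end{equation}

Consider the segment $S=\{e_1,2e_1,\dots,2ne_1\}$ and its subsets
\[
J_k=\{2je_1:1\le j\le k\}\cup\{(2j-1)e_1:k<j\le n\},\qquad0\le k\le n.
\]
The configurations $J_0$ and $J_n$ are frozen. For $0<k<n$, the only adjacent particles of $J_k$ are at $2ke_1$ and $(2k+1)e_1$, and the two possible moves lead to $J_{k-1}$ and $J_{k+1}$. With $J=J_{n/2}$, we thus have $\eta^J_s=J_{k_s}$, where $(k_s)$ is a random walk that jumps at rate one in each direction and is stopped at $0$ and $n$. Hence
\begin{equation}\label{eq:survive}
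\Prob\left[\eta^J_t\text{ is not frozen}\right]\ge\E\left[\sin\frac{\pi k_t}{n}\right]=e^{-2(1-\cos(\pi/n))t}\ge e^{-\pi^2t/n^2}.
\end{equation}

We must also keep the other particles away from $S$. Let $S^+$ consist of $S$ and its nearest neighbours, so that $|S^+|\le2n(2d+1)$. Let $\mathcal I$ be the family of sets $I$ that are disjoint from $J$ and belong to $\mathcal A_k(z)$ for some $z\in S^+$ and $k\le m_N$. Let $E$ be the event that
\begin{enumerate}[label=(\alph*)]
\item $J\subset\eta_0$;
\item no element of $\mathcal I$ is contained in $\eta_0$;
\item $\eta^J_t$ is not frozen.
\end{enumerate}

\begin{lem}\label{lem:isolated}
On $E\cap\mathcal G_N$, we have $\Tfr>t$.
\end{lem}

\begin{proof}
By (c) and Lemma \ref{lem:auto}, it is enough to show that no particle of $J$ is ever adjacent to a particle of $\eta_0\setminus J$. Suppose that this first happens at time $s\ge0$. The particles of $J$ lie in $S$ at that time, by Lemma \ref{lem:auto}. So some other particle sits at a site $z\in S^+$.

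Let $I$ be the component of this particle in the graph of links formed among the particles of $\eta_0\setminus J$ during $[0,s]$. Before time $s$, no particle of $I$ is adjacent to a particle outside $I$. Hence $I$ moves as $\eta^I$ on $[0,s]$, and $I\in\mathcal A_{|I|}(z)$. On $\mathcal G_N$ we have $|I|\le m_N$, so $I\in\mathcal I$. This contradicts (b).
\end{proof}

The events (a), (b) and (c) are independent: they depend respectively on the initial values in $J$, the initial values outside $J$, and the clocks. The event (b) is an intersection of decreasing events, and decreasing events are positively correlated under a product measure \cite{Har60}. Using $1-u\ge e^{-2u}$ for $0\le u\le1/2$ and Lemma \ref{lem:count}, its probability is at least
\[
\prod_{I\in\mathcal I}\left(1-\rho^{|I|}\right)\ge\exp\Big(-2|S^+|\sum_{k\ge1}(A_d\rho)^k\Big)\ge\exp\Big(-4n(2d+1)\frac{A_d\rho}{1-A_d\rho}\Big).
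\]
Together with \eqref{eq:cost} and \eqref{eq:survive}, this gives
\[
\Prob^N_{\nu_\rho}[E]\ge e^{-n\ell_+-\pi^2t/n^2}\ge e^{-2\ell_+}N^{-(1-\delta)d}.
\]

By Lemma \ref{lem:count}(1), the event $E$ depends only on the initial values and clocks within distance $2m_N+1$ of $S$. For large $N$ we have $2n\le m_N$, so we can find $L_N=\lfloor N/(10m_N)\rfloor^d$ independent translates of $E$. By Lemma \ref{lem:isolated} and \eqref{eq:good},
\[
\Prob^N_{\nu_\rho}\left[\Tfr\le t\right]\le\nu_\rho(\mathcal G_N^c)+\exp\left(-L_Ne^{-2\ell_+}N^{-(1-\delta)d}\right)\xrightarrow{N\to\infty}0.
\]

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two bounds were proved above. For small $\rho$, take $\varepsilon=\delta=1/\log(1/\rho)$. Then $\ell_-$ and $\ell_+$ are both equivalent to $\log(1/\rho)$ as $\rho\downarrow0$, and the last assertion follows from \eqref{eq:CUB} and \eqref{eq:CLB}.
\end{proof}

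\section{Rich lines and filling procedures}\label{sec5}

Moves along a line involve only the sites of that line, and they are the moves of the one-dimensional FEP. We use the following result of \cite{BESS20}: on a ring of $N$ sites with more than $N/2$ particles, every configuration can reach every configuration that has the same number of particles and no two adjacent holes. In particular, a rich line can be rearranged to have a particle at a prescribed site. Unless it is full, it can also be rearranged to have a hole at a prescribed site.

\subsection{The fluid class}\label{sec5.1}

In this subsection $d\ge2$ is arbitrary, and all lines are parallel to $e_1$. A line is rich exactly when it has at most $m:=\lceil N/2\rceil-1$ holes.

\begin{lem}\label{lem:fluid}
A configuration in which all lines are rich can reach every fluid configuration with the same number of particles.
\end{lem}

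\begin{proof}
Let $h(\ell)\in\{0,\dots,m\}$ be the number of holes on the line $\ell$. Let $\ell'=\ell+v$ be an adjacent line, and suppose that $h(\ell')\ge1$ and $h(\ell)\le m-1$. Rearrange the three lines $\ell-v$, $\ell$ and $\ell'$ so that, for some $x\in\ell$, the sites $x-v$ and $x$ are occupied and $x+v$ is empty. The move $x\to x+v$ transfers one hole from $\ell'$ to $\ell$, and all lines remain rich.

The same net transfer is possible between any two lines $\ell'$ and $\ell$ with $h(\ell')\ge1$ and $h(\ell)\le m-1$, by induction on their distance. Indeed, let $\ell''$ be a neighbour of $\ell'$ that is closer to $\ell$. If $h(\ell'')<m$, transfer from $\ell'$ to $\ell''$ and then from $\ell''$ to $\ell$. If $h(\ell'')=m$, perform these two transfers in the opposite order.

We can therefore produce any vector $h$ with entries in $\{0,\dots,m\}$ and the right sum. It remains to rearrange each line.
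\end{proof}

The next lemma extends the transience criterion of \cite{KLS26}, which requires all line densities to lie between $1/2$ and $3/4$. The closed set that we use also appears there.

\begin{lem}\label{lem:transient}
Let $N$ be even. If all lines of $\eta$ are rich and $|\eta|\le(1-2^{-d})N^d$, then $\eta$ is transient.
\end{lem}

\begin{proof}
Let $\Lambda$ be the set of sites whose coordinates are all even. A jump into $x\in\Lambda$ must be pushed from a site $x-2v\in\Lambda$. So once $\Lambda$ is empty, it stays empty. Call a line \emph{marked} if it meets $\Lambda$. A rich marked line has a particle in $\Lambda$, so $\Lambda$ is not empty in $\eta$. It suffices to show that $\Lambda$ can be emptied.

There are $q=(N/2)^{d-1}$ marked lines, and $\eta$ has at least $2^{-d}N^d=q(m+1)$ holes. By Lemma \ref{lem:fluid}, we can reach a fluid configuration in which each marked line $\ell$ has $m$ holes and $\ell+e_2$ has at least one.

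Treat the marked lines one at a time, and let $x$ be the site of $\ell$ with $x_1=0$. Place the $m$ holes of $\ell$ on $(\ell\cap\Lambda)\setminus\{x\}$. Rearrange the unmarked lines $\ell\pm e_2$ so that $x-e_2$ is occupied and $x+e_2$ is empty, and perform the move $x\to x+e_2$. This empties $\ell\cap\Lambda$. It leaves the other marked lines unchanged, and all unmarked lines stay rich.
\end{proof}

\subsection{Filling lines in the plane}\label{sec5.2}

In this subsection $d=2$ and $K>N^2/2+5N$, and all configurations belong to $\Sigma_{N,K}$. Both lemmas below remain true with rows and columns exchanged.

\begin{lem}\label{lem:fill1}
Let $c$ be a rich column, $\mathcal C$ a pair of adjacent columns that may contain $c$, and $\mathcal P$ a set of at most four rows. There is a path that ends with $c$ full and alters no site of $\mathcal C$ or $\mathcal P$ outside $c$. If $c\in\mathcal C$, each row that is altered outside $c$ ends with at least $(N-2)/2$ particles outside $\mathcal C$.
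\end{lem}

\begin{proof}
Suppose that $c$ is not full. We show how to add one particle to it, and the lemma follows by iteration.

Remove from a row its sites in $c$ and $\mathcal C$. What remains is at most two segments, each having an end adjacent to $c$. Call a segment of length $L$ \emph{heavy} if it holds more than $(L+1)/2$ particles. A row without a heavy segment holds at most $(N+5)/2$ particles. If no row outside $\mathcal P$ had a heavy segment, we would get $K\le N(N+5)/2+2N$, which is false.

So let $s_1,\dots,s_L$ be a heavy segment in a row outside $\mathcal P$, with $s_1$ adjacent to $c$. However its particles are arranged, two of them are adjacent. Let $(s_k,s_{k+1})$ be the first occupied pair. If $k\ge2$, then $s_{k-1}$ is empty, and we perform the move $s_k\to s_{k-1}$. The sum of the occupied indices decreases, so after finitely many such moves $s_1$ and $s_2$ are occupied.

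Now rearrange $c$ so that its site next to $s_1$ is empty, and let the particle at $s_1$ jump there. The segment keeps at least $L/2$ particles, and $L=N-2$ when $c\in\mathcal C$.
\end{proof}

\begin{lem}\label{lem:fill2}
Let $c$ be a full column and let $r$ be a row that has a particle adjacent to $c$. Let $\mathcal C$ be a pair of adjacent columns and $\mathcal P$ a set of at most three rows. There is a path at the end of which $c$ and $r$ are full, and every initially occupied site of $\mathcal C$ or $\mathcal P$ is occupied. If $c\in\mathcal C$ and both columns of $\mathcal C$ are full, then every initially rich row is rich at the end.
\end{lem}

\begin{proof}
Suppose that $r$ is not full, and let $x$ be the common site of $c$ and $r$. By symmetry, we may assume that $x-e_1$ is occupied. Let $y$ be the first hole to the right of $x$. The particles at $y-e_1,y-2e_1,\dots,x$ can jump to the right in this order, each pushed by its left neighbour. The net effect is to fill $y$ and empty $x$.

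The column $c$ is still rich. We fill it again by Lemma \ref{lem:fill1}, protecting $\mathcal C$ and $\mathcal P\cup\{r\}$. The row $r$ now has one hole fewer and still has a particle adjacent to $c$, so we can iterate.

For the last assertion, both columns of $\mathcal C$ are full at the end. By Lemma \ref{lem:fill1}, a row other than $r$ is then either unchanged or holds at least $(N-2)/2+2>N/2$ particles.
\end{proof}

\begin{cor}\label{cor:double}
A configuration with two adjacent full parallel lines can reach $\mathcal F_{N,K}$.
\end{cor}

\begin{proof}
Suppose first that the two lines are columns, and call this pair $\mathcal C$. Every row has a particle adjacent to each of them. Applying Lemma \ref{lem:fill2} to each row in turn, we make all rows rich, and Lemma \ref{lem:fluid} concludes.

If the two lines are rows, the same argument makes all columns rich. The number of holes satisfies $N^2-K\le m(N-2)$. So Lemma \ref{lem:fluid}, applied to columns, lets us move all the holes out of two adjacent columns. We are back in the first case.
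\end{proof}

\section{Proofs of Theorems \ref{thm:main2} and \ref{thm:main3}}\label{sec6}

In Sections \ref{sec6.1} and \ref{sec6.2}, we take $d=2$ and $N^2/2+5N<K<N^2$.

\subsection{Fluid or grid}\label{sec6.1}

\begin{lem}\label{lem:locked}
If $\eta$ is locked on a grid $W$, no move from $\eta$ changes a site outside $W$. In particular, every configuration reachable from $\eta$ is locked on $W$.
\end{lem}

\begin{proof}
A particle outside $W$ has no occupied neighbour, so it cannot move. Consider a jump from $x\in W$ to $x+v\notin W$. The line through $x$ in direction $v$ is not a grid line, so the perpendicular line through $x$ is one. Adjacent parallel lines are never both grid lines, and hence $x-v\notin W$. This site is adjacent to $W$, so it is empty and the jump is not allowed.
\end{proof}

\begin{prop}\label{prop:class}
Every recurrent class $\mathcal R\ne\mathcal F_{N,K}$ of $\Sigma_{N,K}$ is a grid class.
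\end{prop}

\begin{proof}
Paths that start in $\mathcal R$ stay in $\mathcal R$. By Corollary \ref{cor:double}, no configuration of $\mathcal R$ has two adjacent full parallel lines.

Since $K>N^2/2$, every configuration has a rich row and a rich column. Using Lemma \ref{lem:fill1}, we fill a rich column, and then fill a rich row while protecting that column. After a change of origin, $\mathcal R$ thus contains configurations in which row $0$ and column $0$ are full. We call them \emph{anchored}.

In an anchored configuration $\eta$, say that row $j$ is \emph{attached} if $\eta(1,j)=1$, and that column $i$ is attached if $\eta(i,1)=1$. Row $0$ and column $0$ are attached. Choose an anchored $\eta\in\mathcal R$ with the largest possible number of attached lines, and let $W$ be the union of these lines.

\smallskip
\emph{Step 1: $W$ is a grid.} Suppose that rows $j$ and $j+1$ are attached. Fill row $j$ by Lemma \ref{lem:fill2}, with $c$ the column $0$ and $\mathcal C$ the columns $\{0,1\}$. Row $j+1$ is still attached, so we can fill it in the same way while protecting row $j$. This produces two adjacent full rows, which is impossible. The argument for columns is the same.

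\smallskip
\emph{Step 2: every site outside $W$ and adjacent to $W$ is empty.} Suppose that such a site $x=(i,j)$ is occupied. By symmetry, we may assume that it is adjacent to an attached column $c$.

First apply Lemma \ref{lem:fill2} with rows and columns exchanged. The full line is row $0$, the protected pair consists of rows $0$ and $1$, and the protected columns are $0$, $1$ and $i$. This makes $c$ full and leaves $x$ occupied. Then apply Lemma \ref{lem:fill2} to the column $c$ and the row $j$, protecting columns $0$ and $1$ and rows $0$ and $1$. This makes row $j$ full.

Every site of rows $0,1$ and columns $0,1$ that was occupied in $\eta$ is occupied at the end. The new configuration is therefore anchored and keeps all the attached lines of $\eta$. In addition, row $j$ is now attached. This contradicts the choice of $\eta$.

\smallskip
\emph{Step 3: locking.} The complement of $W$ is a union of rectangles, which we call \emph{cells}. By Step 2, the outer layer of each cell is empty. Suppose that a cell contains two adjacent particles. On their line, take the first occupied pair inside the cell, and move its first particle one step towards the lower left corner. The target site is empty and lies in the cell.

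This move does not touch $W$. The new configuration is thus anchored and keeps all the attached lines. By maximality it has no others, so Step 2 applies to it with the same grid $W$. Each such move decreases the sum of the coordinates of the particles, measured from the lower left corners of their cells. After finitely many moves, we reach a configuration of $\mathcal R$ that is locked on $W$. By Lemma \ref{lem:locked}, $\mathcal R$ is a grid class.
\end{proof}

\subsection{The role of parity}\label{sec6.2}

\begin{lem}\label{lem:odd}
If $N$ is odd, every locked configuration has an empty square outside its grid.
\end{lem}

\begin{proof}
Let $w_1,\dots,w_k\ge1$ be the widths of the gaps between consecutive grid columns. Since $\sum_i(w_i+1)=N$ is odd, one of them is even. The same holds for rows, so some cell has even width and even height, both at least $2$.

The first row of this cell is adjacent to the grid, and hence empty. Its second row has even length, begins and ends with a hole, and contains no two adjacent particles. It cannot alternate, so it contains two adjacent holes. Together with the two sites below them, they form an empty square.
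\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
(1) The dichotomy is Proposition \ref{prop:class}. In a locked configuration, a row that is not a grid line contains no two adjacent particles, so it holds at most $N/2$ of them. If the grid has $k$ rows, then $K\le kN+(N-k)N/2$, that is, $k\ge2K/N-N$. The same bound holds for columns.

(3) The first assertion follows from Lemmas \ref{lem:odd} and \ref{lem:locked}. By Lemma \ref{lem:cube}, a process started without an empty square never has one. It cannot end in a grid class, so by (1) it ends in $\mathcal F_{N,K}$.

(2) Fluid configurations exist in $\Sigma_{N,K}$ and have no empty square. So $\mathcal F_{N,K}$ is recurrent for odd $N$, by (3). Next, at least $N/2$ rows of a locked configuration are not grid lines, and each of them has at least $N/2$ holes. Hence there is no grid class when $K>3N^2/4$, and $\mathcal F_{N,K}$ is then the only recurrent class. This recovers the uniqueness proved in \cite{KLS26}. In the remaining case, $N$ is even and $K\le3N^2/4$, and $\mathcal F_{N,K}$ is transient by Lemma \ref{lem:transient}.
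\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bernoulli}]
Under $\nu_\rho$, $|\eta_0|/N^2\to\rho$ in probability, so Theorem \ref{thm:main2} applies with probability tending to one. Its parts (1) and (2) give the claim for even $N$. For odd $N$, if the process ends in a grid class, then some square is empty from some time on. By Lemma \ref{lem:cube}, this square was also empty at all earlier times.
\end{proof}

\subsection{The lower bound on even tori}\label{sec6.3}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
Let $t=cN/\log N$, with $c$ as in Lemma \ref{lem:conc} below. With probability tending to one, all lines of $\eta_t$ parallel to $e_1$ are rich, and $|\eta_t|=|\eta_0|\le(1-2^{-d})N^d$. On this event $\eta_t$ is transient, by Lemma \ref{lem:transient}. Since recurrent classes are closed, $\Ttr>t$.
\end{proof}

\appendix

\section{Concentration of line densities}\label{secA}

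The following estimate is obtained by the localization argument of \cite{KLS26}. We include a proof to keep the paper self-contained.

\begin{lem}\label{lem:conc}
Let $\rho\in(1/2,1)$. There is $c>0$ such that, with $\Prob^N_{\nu_\rho}$-probability tending to one, every line parallel to $e_1$ is rich at time $t=cN/\log N$.
\end{lem}

\begin{proof}
A ring of the clock $(y,v)$ reads the three sites $y-v$, $y$, $y+v$, and it can change only the last two. Each site can thus be changed by $4d$ clocks. An \emph{influence chain} of length $k$ from $x$ consists of sites $x_0=x,x_1,\dots,x_k$ and rings at times $t>t_1>\dots>t_k$, such that the $j$-th ring can change $x_{j-1}$ and reads $x_j$. The expected number of these chains is at most $(12dt)^k/k!$. This is at most $e^{-k}$ for $k=\lceil12e^2dt\rceil$.

Let $Y_x$ be the value of $\eta_t(x)$ computed after deleting all clocks at $\ell^\infty$-distance more than $2k$ from $x$. If there is no influence chain of length $k$ from $x$, then $Y_x=\eta_t(x)$. So $\Prob[Y_x\ne\eta_t(x)]\le e^{-k}$. By translation invariance and conservation of mass, $\E[\eta_t(x)]=\rho$, and hence $\E[Y_x]\ge\rho-e^{-k}$.

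Variables $Y_x$ at mutual distance at least $4k+3$ are independent. A line $\ell$ can be split into at most $8k+6$ classes of sites with this spacing. Set $a=(\rho-\frac12)/2$. Hoeffding's inequality for partly dependent variables \cite[Theorem 2.1]{Jan04} gives, for large $N$,
\[
\Prob\Big[\sum_{x\in\ell}Y_x\le\frac N2\Big]\le\exp\left(-\frac{2a^2N}{8k+6}\right).
\]
The right-hand side is at most $N^{-d}$ if $c$ is small enough. By a union bound, the probability that some line parallel to $e_1$ is not rich is at most $N^de^{-k}+N^{-1}$, which tends to zero.
\end{proof}

\end{document}
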